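# Reduced Θₙ-spaces model n-fold loop spaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger's theorem says that reduced $\Theta_n$-spaces, localised at the realisation weak equivalences, are a model for $n$-fold loop spaces. We prove it by computing the counit of the realisation adjunction instead of the unit. The computation consists of one straight-line homotopy and $n$ uses of Eilenberg's lemma that the singular complex of a connected space can be cut down to one vertex. The proof uses no Segal conditions, no form of Puppe's theorem, and no earlier delooping theorem, even for $n=1$.

## 1. Introduction

### The statement

Spaces are compactly generated, and *equivalence* means weak homotopy equivalence. The following definitions are Berger's [Be].

Let $\Theta_0$ be the terminal category. An object of $\Theta_n$ is a list $[m](T_1,\dots,T_m)$ with $m\ge 0$ and $T_j\in\Theta_{n-1}$. A morphism $[k](S_1,\dots,S_k)\to[m](T_1,\dots,T_m)$ consists of $\phi\colon[k]\to[m]$ in $\Delta$ and a morphism $S_i\to T_j$ whenever $\phi(i-1)<j\le\phi(i)$.

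Call an object of $\Theta_n$ *low* if its level-tree has height $<n$. Inductively, the object of $\Theta_0$ is not low, and $[m](T_1,\dots,T_m)$ is low if and only if all $T_j$ are low. A presheaf is *reduced* if its value at each low object is a point. Let $\mathcal M$ be the Reedy model category of reduced presheaves of spaces on $\Theta_n$. Its weak equivalences are the objectwise equivalences, and its fibrations are the Reedy fibrations.

Iterating the functor $([k],S)\mapsto[k](S,\dots,S)$ gives $\delta\colon\Delta^{\times n}\to\Theta_n$. The *realisation* $|X|$ of a presheaf $X$ is the realisation of the multisimplicial space $\delta^*X$. A map in $\mathcal M$ is a *realisation equivalence* if the left derived functor of $|-|\colon\mathcal M\to\mathbf{Top}_*$ inverts it.

Let $D(T)$ be the realisation of the representable presheaf $\Theta_n[T]$. Let $A(T)\subset D(T)$ be the union of the images of all $D(S)$ under morphisms $S\to T$ with $S$ low. Put $C(T)=D(T)/A(T)$; for $n=0$ this is $S^0$. The right adjoint of $|-|$ and the underlying-space functor are
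$$\Psi Y(T)=\operatorname{Map}_*(C(T),Y),\qquad UX=X(\bar n),\quad\text{where }\bar n=\delta(1,\dots,1).$$
Berger writes $\Omega^n_{Seg}$ for $\Psi$. Here is his main theorem, with "model for $n$-fold loop spaces" spelled out.

**Theorem** [Be, Theorem 4.5]. *Let $n\ge1$.*

1. *$\mathcal M$ has a left Bousfield localisation $\mathcal M_{\rm loc}$ whose weak equivalences are the realisation equivalences.*
2. *$\mathcal M_{\rm loc}$ is a model for $n$-fold loop spaces. That is:*
   - *$\Psi$ and $U$ are right Quillen functors with $U\Psi\cong\Omega^n$;*
   - *the unit $X\to\Psi|X|$ is a realisation equivalence for every cofibrant $X$;*
   - *a map $f$ between fibrant objects is a realisation equivalence if and only if $Uf$ is an equivalence.*
3. *For every cofibrant-fibrant $X\in\mathcal M_{\rm loc}$, the canonical map $UX\to\Omega^n|X|$ is an equivalence.*

### Previous work

Berger works with an explicit class of "Segal-fibrations". For $n=1$ he uses a theorem of Rezk, Schwede and Shipley [RSS], which rests on Puppe's theorem about realising homotopy pullbacks. His induction on $n$ then needs an extension of the case $n=1$ to other model categories, outlined in [Be, Remarks 2.5 and 4.6].

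A second route to the delooping statement can be assembled from the literature. Segal [Se, Proposition 1.5] treats $n=1$. His result can be iterated for multisimplicial spaces; see [BFSV, §2], which credits Dunn, and Petrić [Pe] for the details. Segal objects on $\Theta_n$ and on $\Delta^{\times n}$ are compared by Bergner–Rezk [BR2] and Haugseng [Ha]. For $n=1$, Harpaz and Prasma [HP, §3.1] construct the localised model structure in simplicial sets.

Both routes start from an object satisfying Segal conditions and show that it deloops. Both therefore rely on a theorem that commutes realisation with homotopy fibres.

### What is new

The contribution is a proof that omits this step. We realise only the explicit objects $\Psi Y$, and show that for $(n-1)$-connected $Y$ the result is $Y$ again (§3). The localisation exists by Bousfield's cardinality argument [Bo], which we give in full (§4). The theorem then follows from a triangle identity (§5). At no point do we need to describe the fibrations or the fibrant objects.

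The fibrant objects are nevertheless identified in §6, which the proof of the theorem does not use. There we also show that the description of *all* fibrations used in Berger's proof is incorrect.

### What is used

No result of [Be] is used. Besides textbook homotopy theory and model category theory, we need four standard facts.

**(F1)** The realisation of a multisimplicial set is that of its diagonal. It preserves colimits, finite products and intersections, and it has one cell for each nondegenerate multisimplex. A map is an equivalence if, for some chosen set of indices, it is one for all fixed values of those indices. See [GJ, I.2 and IV.1].

**(F2)** (Eilenberg [Ei].) Let $Z$ be a path-connected pointed space. The singular simplices with all vertices at the base point form a subcomplex of $\operatorname{Sing}Z$ whose inclusion is an equivalence. Indeed, both are connected Kan complexes, and their simplicial homotopy groups are literally the same.

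**(F3)** $\Theta_n$ is a Reedy category, and the Reedy cofibrations of simplicial presheaves on it are the monomorphisms [BR1].

**(F4)** (Kan's criterion [Ho, Theorem 2.1.19].) In a bicomplete category, let $W$ be a class of maps closed under retracts and two-out-of-three. Let $J\subset I$ be sets of maps permitting the small object argument. Suppose that relative $J$-cell complexes lie in $W$, and that $I\text{-inj}=W\cap J\text{-inj}$, where "inj" denotes the maps with the right lifting property. Then $I$ and $J$ generate a model structure with weak equivalences $W$.

## 2. Preliminaries

Define $\tau[m]=[0]$ in $\Theta_1$, and $\tau([m](T_1,\dots,T_m))=[m](\tau T_1,\dots,\tau T_m)$ for $n>1$. By induction, $\tau T$ is low, the evident map $T\to\tau T$ is a split epimorphism, and every map from $T$ to a low object factors through it. So the universal reduced presheaf under a presheaf $a$ is $T\mapsto a(T)/a(\tau T)$. Because of the splitting, this reduction preserves inclusions and objectwise equivalences of simplicial presheaves.

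Let $\mathcal S$ be the category of reduced simplicial presheaves on $\Theta_n$. Let
$$\rho\colon\mathcal S\rightleftarrows\mathcal M:\!\operatorname{Sing}$$
be objectwise geometric realisation and the objectwise singular complex. Write $|a|$ for $|\rho a|$. This is the realisation of the $(n+1)$-simplicial set
$$(\mathbf k,q)\mapsto a(\delta\mathbf k)_q,\qquad \mathbf k=(k_1,\dots,k_n).$$
By (F1), $a\mapsto|a|$ takes inclusions to inclusions of subcomplexes, and objectwise equivalences to equivalences. If some $k_i=0$, then $\delta\mathbf k$ is low. Hence every cell of $|a|$ other than the base point has dimension at least $n$, and
$$|a|\text{ is }(n-1)\text{-connected.}\tag{1}$$

By (F3), $\rho$ takes inclusions to cofibrations. The standard generating (trivial) cofibrations for the Reedy structure on all $\Theta_n$-spaces are the images under $\rho$ of inclusions of countable simplicial presheaves [Hi, §15.6]. When lifting against maps in $\mathcal M$, we may replace them by their reductions. Thus, taking one map from each isomorphism class,
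$$I=\{\rho a\to\rho b\ :\ a\subset b\text{ in }\mathcal S,\ b\text{ countable}\}$$
generates the cofibrations of $\mathcal M$, and the objectwise equivalences in $I$ generate the trivial cofibrations. The small object argument applies because $\operatorname{Sing}$ commutes with transfinite composites of relative cell complexes.

It follows that $|-|$ is a left Quillen functor on $\mathcal M$, and that $\rho\operatorname{Sing}X\to X$ is a cofibrant replacement. So $f$ is a realisation equivalence exactly when $|\operatorname{Sing}f|$ is an equivalence, and
$$|\operatorname{Sing}X|\to|X|\text{ is an equivalence for cofibrant }X.\tag{2}$$

## 3. The counit

Write $\bar\Delta^m$ for the topological simplex $\Delta^m$ with its vertices identified to a base point.

**Lemma 1.**

*(a) For $T=[m](T_1,\dots,T_m)$, the space $C(T)$ deformation retracts onto $\bigvee_j S^1\wedge C(T_j)$, and equals it if $m=1$.*

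*(b) The characteristic map $\Delta^{k_1}\times\dots\times\Delta^{k_n}\to D(\delta\mathbf k)$ of the multisimplex $\mathrm{id}_{\delta\mathbf k}$ induces a map, natural in $\mathbf k$,*
$$w\colon\bar\Delta^{k_1}\wedge\dots\wedge\bar\Delta^{k_n}\longrightarrow C(\delta\mathbf k),$$
*which is a pointed homotopy equivalence.*

*Proof.* A morphism $[k](S,\dots,S)\to T$ consists of $\phi\colon[k]\to[m]$ and one morphism $f_j\colon S\to T_j$ for each $j$ with $\phi(0)<j\le\phi(k)$. By the description of $\tau$, it factors through a low object if and only if each of these $f_j$ does.

So $\delta^*\Theta_n[T]$ is a quotient of the external product of $\Delta[m]$ with $\prod_j\delta^*\Theta_{n-1}[T_j]$. The quotient forgets the $j$-th factor over the two faces $\{0,\dots,j-1\}$ and $\{j,\dots,m\}$. In the coordinates
$$\Delta^m=\{1\ge t_1\ge\dots\ge t_m\ge0\},$$
these faces are $t_j=0$ and $t_j=1$. By (F1) we obtain:

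- $D(T)$ is the space of tuples $(t,x_1,\dots,x_m)\in\Delta^m\times\prod_jD(T_j)$, with $x_j$ forgotten when $t_j\in\{0,1\}$;
- $A(T)$ consists of the tuples such that $x_j\in A(T_j)$ whenever $0<t_j<1$.

The *spine* of $\Delta^m$ is the set of points $(1,\dots,1,s,0,\dots,0)$ with $0\le s\le 1$. The part of $C(T)$ over the spine is $\bigvee_jS^1\wedge C(T_j)$.

Let $r(t)$ be the point of the spine with the same coordinate sum as $t$. If $t_j=0$, this sum is at most $j-1$, so $r(t)_j=0$. If $t_j=1$, the sum is at least $j$, so $r(t)_j=1$. Therefore the homotopy
$$(t,x_1,\dots,x_m)\longmapsto\big((1-\lambda)t+\lambda r(t),\,x_1,\dots,x_m\big),\qquad0\le\lambda\le1,$$
is well defined on $D(T)$ and preserves $A(T)$. It fixes the part over the spine. This proves (a).

Now let all $T_j$ equal $S$, and consider
$$\bar\Delta^m\wedge C(S)\to C(T),\qquad(t,x)\mapsto(t,x,\dots,x).$$
The same homotopy in $t$ retracts the source onto $\bigvee_jS^1\wedge C(S)$, and on this wedge the map is the identity. So the map is a pointed homotopy equivalence. Iterating it $n$ times gives $w$, which proves (b). ∎

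In particular $C(\bar n)=S^n$, so $U\Psi\cong\Omega^n$.

**Proposition 2.** *If $Y$ is an $(n-1)$-connected pointed space, then the derived counit $|\operatorname{Sing}\Psi Y|\to|\Psi Y|\to Y$ is an equivalence.*

*Proof.* For $0\le i\le n$, let $E_i(\mathbf k,q)$ be the set of continuous maps
$$\Delta^{k_1}\times\dots\times\Delta^{k_n}\times\Delta^q\longrightarrow Y$$
that send $(x_1,\dots,x_n,y)$ to the base point whenever one of $x_1,\dots,x_i$ is a vertex. Each $E_i$ is an $(n+1)$-simplicial set. The derived counit is the composite
$$|\operatorname{Sing}\Psi Y|\xrightarrow{\ w^*\ }|E_n|\subset|E_{n-1}|\subset\dots\subset|E_0|\xrightarrow{\ \rm ev\ }Y.$$
We use (F1) to show that each of these maps is an equivalence.

For fixed $\mathbf k$, the map $w^*$ is an equivalence by Lemma 1(b).

For $E_i\subset E_{i-1}$, fix every index except $k_i$. Then $E_{i-1}$ becomes $\operatorname{Sing}Z$, where
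$$Z=\operatorname{Map}_*\!\Big(\bar\Delta^{k_1}\wedge\dots\wedge\bar\Delta^{k_{i-1}}\wedge\big(\Delta^{k_{i+1}}\times\dots\times\Delta^{k_n}\times\Delta^q\big)_+,\ Y\Big),$$
and $E_i$ becomes the subcomplex of simplices with all vertices at the base point. Since $\bar\Delta^k$ is homotopy equivalent to a wedge of $k$ circles, $Z$ is homotopy equivalent to a finite power of $\Omega^{i-1}Y$. This space is path-connected because $i\le n$. So (F2) applies.

Finally, $\operatorname{Sing}Y\to E_0(\mathbf k,-)$ is an equivalence for each $\mathbf k$, because simplices are contractible. The composite $|\operatorname{Sing}Y|\to|E_0|\to Y$ is the usual equivalence. So $\rm ev$ is an equivalence. ∎

## 4. The localisation

Let $W$ be the class of realisation equivalences. Let $J\subset I$ consist of those $\rho a\to\rho b$ for which $|a|\to|b|$ is an equivalence.

**Proposition 3.** *The sets $I$ and $J$ generate a model structure $\mathcal M_{\rm loc}$ with weak equivalences $W$.*

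*Proof.* We apply (F4). The maps in $I$-inj are the trivial Reedy fibrations, so they lie in $W\cap J\text{-inj}$. Two points remain.

*Relative $J$-cell complexes lie in $W$.* Let $X'=X\cup_{\rho a}\rho b$, with $\rho a\to\rho b$ in $J$. Since spaces are left proper, $\operatorname{Sing}X\cup_ab\to\operatorname{Sing}X'$ is an objectwise equivalence. The map $|\operatorname{Sing}X|\to|\operatorname{Sing}X\cup_ab|$ is a pushout of the trivial cofibration $|a|\to|b|$. So the inclusion of CW complexes $|\operatorname{Sing}X|\subset|\operatorname{Sing}X'|$ is an equivalence. This property passes to transfinite composites, since $\operatorname{Sing}$ commutes with them.

*Every $p\colon X\to Y$ in $W\cap J\text{-inj}$ lies in $I$-inj.* Put $u=\operatorname{Sing}X$. By adjunction, a lifting problem against $I$ consists of a countable pair $a\subset b$ with compatible maps $a\to u$ and $b\to\operatorname{Sing}Y$. Use the pointed mapping cylinder to factor
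$$u\cup_ab\ \subset\ v\longrightarrow\operatorname{Sing}Y$$
in $\mathcal S$, with the second map an objectwise equivalence. Since $p\in W$, the inclusion $|u|\subset|v|$ is an equivalence.

Let $c_0\subset v$ be the image of $b$. Given a countable $c_i\subset v$, the relative homotopy sets of $(|c_i|,|c_i\cap u|)$ are countable. Each of their elements becomes trivial in $(|v|,|u|)$ by a homotopy meeting only finitely many cells. As $\Theta_n\times\Delta$ is a countable category, there is a countable subobject $c_{i+1}\supset c_i$ such that all these elements become trivial in $(|c_{i+1}|,|c_{i+1}\cap u|)$.

Put $c=\bigcup_ic_i$. Then $|c\cap u|\subset|c|$ is an inclusion of connected complexes with trivial relative homotopy, so $\rho(c\cap u)\to\rho c$ lies in $J$. Hence the inclusion $c\cap u\to u$ extends to a map $c\to u$ over $\operatorname{Sing}Y$. The composite $b\to c\to u$ solves the lifting problem. ∎

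## 5. Proof of the theorem

Proposition 3 is part 1.

**The Quillen adjunctions.** Realisation takes $I$ to cofibrations and $J$ to trivial cofibrations. So $\Psi\colon\mathbf{Top}_*\to\mathcal M_{\rm loc}$ is right Quillen, and every $\Psi Y$ is fibrant in $\mathcal M_{\rm loc}$.

The identity $\mathcal M_{\rm loc}\to\mathcal M$ is right Quillen. By Ken Brown's lemma,
$$\text{a realisation equivalence between fibrant objects of }\mathcal M_{\rm loc}\text{ is an objectwise equivalence.}\tag{3}$$
The functor $U$ has a left adjoint, the smash product with the reduction of $\Theta_n[\bar n]$. It is right Quillen because Reedy (trivial) fibrations are objectwise (trivial) fibrations.

**The unit.** Let $X$ be cofibrant, with unit $\eta\colon X\to\Psi|X|$. By naturality and the triangle identity, the composite
$$|\operatorname{Sing}X|\xrightarrow{\ |\operatorname{Sing}\eta|\ }\big|\operatorname{Sing}\Psi|X|\big|\longrightarrow|X|$$
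is the equivalence (2). By (1) and (2), $|X|$ is $(n-1)$-connected, so the second map is an equivalence by Proposition 2. Hence $\eta$ is a realisation equivalence.

If $X$ is also fibrant, then $\eta$ is an objectwise equivalence by (3). Its value at $\bar n$ is the canonical map $UX\to\Omega^n|X|$. This proves part 3.

**The functor $U$ detects equivalences.** Let $f$ be a map between fibrant objects. If $f\in W$, then $Uf$ is an equivalence by (3).

Conversely, suppose $Uf$ is an equivalence. After cofibrant replacement by trivial fibrations, we may assume that the source and target of $f$ are also cofibrant. By part 3, $\Omega^n|f|$ is an equivalence. Since $|f|$ is a map of $(n-1)$-connected spaces, it is an equivalence. So $f\in W$.

This completes part 2 and the proof of the theorem. ∎

## 6. Complement: the fibrant objects

A simplicial space or bisimplicial set $K$ is a *Segal group* if $K_0=*$, the spine maps $K_k\to(K_1)^k$ are equivalences, and the resulting monoid $\pi_0K_1$ is a group.

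Define the *top cells* $\bar n\to T$ inductively. For $n=0$ there is one. A top cell of $[m](T_1,\dots,T_m)$ is an edge $\{j-1,j\}$ of $[m]$ together with a top cell of $T_j$. In particular, the top cells of $\delta\mathbf k$ are the maps $\delta(e_1,\dots,e_n)$ with each $e_i$ an edge of the spine of $[k_i]$.

Call $X\in\mathcal M$ *very special* if the map
$$X(T)\to\prod_{\text{top cells of }T}UX$$
is an equivalence for every $T$, and $[k]\mapsto X(\delta(1,\dots,1,k))$ is a Segal group.

**Proposition 4.** *An object is fibrant in $\mathcal M_{\rm loc}$ if and only if it is Reedy fibrant and very special. Moreover, $UX\to\Omega^n|X|$ is an equivalence for every cofibrant very special $X$.*

The proof uses the familiar iteration [BFSV, Pe] of a lemma that follows from [Se, Proposition 1.5]. We include a direct proof of the lemma, using rows of bisimplicial sets in the manner of Joyal and Tierney [JT].

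**Lemma 5.** *If a map $f\colon K\to K'$ of bisimplicial Segal groups is an equivalence on diagonals, then $f_1$ is an equivalence.*

*Proof.* We may assume that $K$ and $K'$ are Reedy fibrant. For a simplicial set $L$, put $K(L)=\lim_{\Delta[k]\to L}K_k$. This construction takes inclusions to Kan fibrations.

In the homotopy category, $K$ is the nerve of the group object $K_1$. So restriction $K_k\to(K_1)^k$ to the $k$ edges at any vertex $i$ is an equivalence. For $k\ge2$, the horn $\Lambda^k_i$ is built from those edges by filling horns of dimensions $2,\dots,k-1$: add the proper faces containing $i$ in order of dimension. By induction on $k$, the map $K_k\to K(\Lambda^k_i)$ is a trivial fibration, hence surjective. Thus each row $R^q=([k]\mapsto K_{k,q})$ is a Kan complex.

The map $R^q\to R^0$ induced by a vertex is a trivial fibration, because the Kan fibrations $K_k\to K(\partial\Delta[k])$ lift against $\Delta[0]\to\Delta[q]$. By (F1), $R^0\to\operatorname{diag}K$ is an equivalence.

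Let $F_k$ be the fibre of $d_0\colon K_{k+1}\to K_k$. These form a bisimplicial set $F$ whose rows are the simplicial loop spaces $\Omega R^q$. By the Segal condition, restriction to the first edge and $d_0$ give a trivial fibration $K_{k+1}\to K_1\times K_k$. So $F_k\to F_0=K_1$ is an equivalence. Applying (F1) in each direction gives equivalences
$$K_1\longrightarrow\operatorname{diag}F\longleftarrow\Omega R^0.$$
These maps and $R^0\to\operatorname{diag}K$ are natural in $K$, and the lemma follows. ∎

*Proof of Proposition 4.* By Lemma 1(a), the top cells give a homotopy equivalence $\bigvee S^n\to C(T)$, and
$$\Psi Y(\delta(1,\dots,1,k))=\operatorname{Map}_*(\bar\Delta^k,\Omega^{n-1}Y).$$
So $\Psi Y$ is very special, with group $\pi_nY$. By §5, every fibrant object is Reedy fibrant and objectwise equivalent to some $\Psi Y$. It is therefore very special.

Conversely, let $X$ be very special. Choose a trivial cofibration $g\colon X\to X'$ in $\mathcal M_{\rm loc}$ with $X'$ fibrant. For $0\le i\le n$, let $B_iX$ be the diagonal of
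$$(k_1,\dots,k_i,q)\longmapsto\operatorname{Sing}_qX(\delta(1,\dots,1,k_1,\dots,k_i)).$$
For $i\ge1$, leaving $k_1$ out of the diagonal gives a bisimplicial set $K$ with $K_0=*$, $K_1=B_{i-1}X$ and $\operatorname{diag}K=B_iX$. Its spine maps are equivalences, by (F1) and the description of the top cells of $\delta\mathbf k$. The monoid $\pi_0K_1$ is a group by hypothesis if $i=1$, and is trivial if $i>1$. So $K$ is a Segal group, and the same holds for $X'$.

Now $B_ng$ is an equivalence because $g\in W$. Applying Lemma 5 $n$ times shows that $B_0g=\operatorname{Sing}Ug$ is an equivalence. As $X$ and $X'$ are very special, $g$ is an objectwise equivalence, hence a trivial Reedy cofibration.

If $X$ is Reedy fibrant, it is therefore a retract of $X'$, and so it is fibrant in $\mathcal M_{\rm loc}$. If $X$ is cofibrant, the last assertion follows from part 3 of the theorem applied to $X'$. ∎

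**Remark 6.** Berger's proof identifies all fibrations of $\mathcal M_{\rm loc}$ with his Segal-fibrations. This is not part of the statement of the main theorem, and it already fails for $n=1$.

In [Be, Definition 2.3], a Reedy fibration $X\to Y$ is a Segal-fibration if its relative spine maps are equivalences and the map of simplicial path objects $PX\to PY\times_YX$ is equifibered. Take $X=*$, and let $Y$ be the nerve of the multiplicative monoid $M=\{0,1\}$. All spaces involved are discrete, so $X\to Y$ is a Reedy fibration. The spine condition holds because both objects are nerves. The map $PX\to PY\times_YX$ is the map $*\to M$ of constant simplicial sets, so it is equifibered.

Thus $X\to Y$ is a Segal-fibration. It is also a realisation equivalence, since the absorbing element $0$ makes $|Y|$ contractible. It is not an objectwise equivalence, so it cannot be a fibration of $\mathcal M_{\rm loc}$. The proof in §§2–5 shows that the main theorem is unaffected.
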